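# A CONVERGENT TRANSFORMATION THAT OVERCOMES OBSTACLES TO INTEGRABILITY

Claude

*Autonomous unpublished manuscript*

## DIFFUSIVE SYSTEMS WITH WEAK DISPERSION

ABSTRACT

The perturbed Burgers and heat diffusion equations have an obstacle to integrability in first order. Veksler and Zarmi kept the Normal Form (NF) integrable by letting the Near-Identity Transformation (NIT) depend explicitly on $t$ and $x$. We prove that, for small oscillatory or localized waves, the obstacles of all orders are absorbed by a *convergent* NIT that has *no* such dependence, provided that the perturbation contains the term $w_{xxx}$. The NIT is nonlocal. It yields exact solutions for all $t\ge0$, up to an amplitude that does not shrink with the perturbation parameter. The spectrum may be discrete or continuous, and no Diophantine condition is needed. For the KdV–Burgers equation on the line, the NIT is an invertible analytic linearization, which generalizes the Hopf–Cole transformation. For the general first-order perturbation with dispersion, every small periodic solution is reduced to an NF built from symmetries. Dispersion is indispensable: without it, a nonzero obstacle rules out every three times differentiable, time-independent NIT.

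## 1. Introduction

The method of Normal Forms (NF) seeks a Near-Identity Transformation (NIT) that reduces a perturbed integrable equation to a combination of symmetries of the unperturbed one. When the NIT is built from the solution, its derivatives and its integral, some terms generally cannot be removed. These are the *obstacles to integrability* [1, 2]. For the Burgers equation, one appears in first order [3, 4].

Veksler and Zarmi [5] moved the obstacles of the perturbed Burgers and heat diffusion equations into corrections that depend explicitly on $t$ and $x$. Their analysis is formal, and the corrections must generally be found numerically. For a continuous spectrum, they pointed out a small-denominator problem and left it open. Later work treated secular terms along fronts through first order, with numerical evidence of boundedness [6], and studied the formal classification of integrable viscous conservation laws [7].

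A different line of work applies Poincaré's method to evolution equations, expanding in the amplitude of the solution [8–12]. We know of no result there that covers the present equations. Their nonlinear terms are quadratic and contain derivatives, and their denominators become arbitrarily small, both for long waves and as the perturbation is switched off.

In this paper we expand in the amplitude, but keep the perturbation parameter $\varepsilon$ in the denominators. The first-order obstacle turns out to be the amplitude of a resonance of the heat equation (Section 2.2). Any nonzero third-order dispersion removes all resonances (Section 2.3). A Hopf–Cole transformation with an exponent that depends on the wave number then compensates for the small denominators. This gives a convergent NIT for every first-order perturbation with dispersion, with bounds that are uniform in $\varepsilon$ (Section 2.4). Invertible transformations are obtained in Sections 2.5 and 2.6. The heat equation is discussed in Section 3. Fronts, which were the main example in [5], are outside the scope of the analysis.

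Several tools are borrowed. Multilinear wave expansions were used for integrable equations by Rosales [13], and resonant amplitudes as a test of integrability by Zakharov and Schulman [14]. Exponential changes of the unknown are a standard cure for loss of derivatives [15]. In the periodic case, we use a weight of Bourgain's type [16] and retain spatial averages in the NF, as in [17].

## 2. NF analysis of the perturbed Burgers equation

### 2.1 The equation and its Normal Form

We study

$$w_t=2bww_x+w_{xx}+\varepsilon\left(3\alpha_1w^2w_x+3\alpha_2ww_{xx}+3\alpha_3w_x^2+\alpha_4w_{xxx}\right),\tag{2.1}$$

with real coefficients and $\varepsilon\ne0$. The Burgers case is $b=1$. Keeping $b$ free covers the heat equation, $b=0$, as well. Put $\delta=\varepsilon\alpha_4$. The first symmetries are

$$S_1=u_x,\qquad S_2=2buu_x+u_{xx},\qquad S_3=3b^2u^2u_x+3buu_{xx}+3bu_x^2+u_{xxx}.$$

The NF of [5], $u_t=S_2+\delta S_3$, is solved by the Hopf–Cole transformation

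$$u=\frac{v_x}{1+bv},\qquad v_t=v_{xx}+\delta v_{xxx}.\tag{2.2}$$

We consider superpositions of waves,

$$v(t,x)=\int e^{ikx+\lambda(k)t}\,dA(k),\qquad \lambda(k)=-k^2-i\delta k^3.\tag{2.3}$$

Here $A$ is a complex measure on the real axis with no atom at $k=0$, and its total variation $\|A\|$ is finite. This includes periodic waves, quasi-periodic waves and localized pulses.

The standard analysis meets an obstacle unless

$$\gamma\equiv2\alpha_1-b\alpha_2-2b\alpha_3+b^2\alpha_4\tag{2.4}$$

vanishes [3–5].

### 2.2 The obstacle is a resonance

We seek the NIT in the form

$$w=\sum_{n\ge1}\int W_n(k_1,\dots,k_n)\prod_{j=1}^n e^{ik_jx+\lambda(k_j)t}\,dA(k_j),\qquad W_1=ik,\tag{2.5}$$

with symmetric kernels $W_n$. Thus $w(t,\cdot)$ is a fixed functional of $v(t,\cdot)$, which commutes with translations. For a list of nonzero wave numbers, define

$$K=\sum k_j,\qquad\rho^2=\sum k_j^2,\qquad Q=\sum k_j^3,$$

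$$X=K^2-\rho^2,\qquad Y=K^3-Q,\qquad D=X+i\delta Y.\tag{2.6}$$

Substituting Eq. (2.5) in Eq. (2.1), one obtains the homological equations

$$DW_n=\mathrm{Sym}\Big\{\sum_{l+l'=n}T(K',K'')W_lW_{l'}+i\varepsilon\alpha_1K\sum_{l+l'+l''=n}W_lW_{l'}W_{l''}\Big\},\tag{2.7}$$

$$T(K',K'')=ibK-\tfrac32\varepsilon\alpha_2K^2-3\varepsilon(\alpha_3-\alpha_2)K'K''.$$

The factors depend on consecutive groups of arguments, $K'$ and $K''$ are the sums over the two groups, and Sym is the average over permutations. For $\varepsilon=0$, the kernels of Eq. (2.2),

$$W_n^0=iK(-b)^{n-1}/n,\tag{2.8}$$

solve these equations.

For $n=2$, with $K'=k_1+k_2$, one has $D=k_1k_2(2+3i\delta K')$. Hence

$$W_2=-\tfrac i2bK'+\varepsilon\left[\tfrac34(\alpha_2-b\alpha_4)K'^2+\tfrac32(\alpha_3-\alpha_2)k_1k_2\right]+O(\varepsilon^2).$$

For $n=3$, with $\Pi=k_1k_2k_3$, the r.h.s. of Eq. (2.7) is

$$N_3=\tfrac{2i}3\sum_{\rm cyclic}k_3\,T(K',k_3)\,W_2(k_1,k_2)+\varepsilon\alpha_1K\Pi.$$

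Consider a resonant triple of the heat equation, $X=2(k_1k_2+k_2k_3+k_3k_1)=0$. Then $K'k_3=-k_1k_2$, so that the cyclic sums of $K'k_3$, $K'^2k_3$ and $(K'k_3)^2$ are $0$, $3\Pi$ and $-2K\Pi$. Also, $Y=-3\Pi$. It follows that

$$N_3=\varepsilon K\Pi\left(\tfrac12\gamma+b^2\alpha_4\right)+O(\varepsilon^2),\qquad D=-3i\varepsilon\alpha_4\Pi.\tag{2.9}$$

**Result 1.** *Let $\alpha_4=0$ and $\gamma\neq0$, and let $\varepsilon\ne0$ be sufficiently small. No time-independent map $w=\Psi(v)=v_x+o(v)$ of class $C^3$, with values in the $2\pi$-periodic $C^2$ functions, takes all small solutions of $v_t=v_{xx}$ to solutions of Eq. (2.1). This holds even if $v$ is restricted to real trigonometric polynomials of zero mean and degree at most six.*

To see this, expand $\Psi$ through third order in the Fourier coefficients $A_k$ of $v$, and use the resonant triple $(3,6,-2)$. For two distinct members $k,l$ of the triple, the coefficient $\psi(x)$ of $A_kA_l$ obeys

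$$-(k^2+l^2+\partial_x^2)\psi=-2kl\,T(k,l)\,e^{i(k+l)x}.$$

The numbers $k^2+l^2=45,13,40$ are not squares. Therefore $\psi=2W_2e^{i(k+l)x}$. The coefficient of $A_3A_6A_{-2}$ must then obey

$$-(49+\partial_x^2)\psi=6N_3e^{7ix}.$$

By Eq. (2.9), $N_3\ne0$, so this equation has no periodic solution. This proves Result 1.

From here on we assume $\alpha_4\ne0$, and write

$$a_j=\alpha_j/\alpha_4,\qquad c=3(a_3-a_2).$$

### 2.3 Dispersion removes all resonances

Let $\sigma^2=\rho^2-\max k_j^2$, which is positive for $n\ge2$. From $|Q|\le\rho^2\max|k_j|$ one gets $\rho^3-|Q|\ge\rho\sigma^2/2$. In addition, $\rho^3-|K|^3\le(\rho+|K|)|X|$ and $|K|^3-|Q|\le|Y|$. Therefore

$$(\rho+|K|)\,|X|+|Y|\ge\tfrac12\rho\sigma^2.\tag{2.10}$$

Using Eq. (2.10) for $|K|\le2\rho$, and $|D|\ge|X|$ otherwise, we obtain

$$|D|\ge\begin{cases}\tfrac18\min(1,|\delta|\rho)\,\sigma^2,&|K|\le2\rho,\\[2pt] \tfrac34K^2,&|K|>2\rho.\end{cases}\tag{2.11}$$

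No denominator vanishes, and Eq. (2.7) determines all the $W_n$ as rational functions. They obey $W_n(-k)=\overline{W_n(k)}$, so that a real $v$ gives a real $w$.

The substitution $w(t,x)=\delta^{-1}\tilde w(t/\delta^2,x/\delta)$ sets $\delta=1$, replaces $k$ by $\delta k$, and leaves $b$ and the $a_j$ unchanged. We use these units in the estimates of Sections 2.3–2.5. Define

$$p=\min(1,\rho),\qquad s=\min(1,\sigma),\qquad\omega=1+|K|/p.$$

For $n\ge2$ and $\kappa\ge1$, one has

$$\omega\,ps^2\le24\,(1+|K|)\,|D|\qquad\text{for all wave numbers},\tag{2.12}$$

$$\omega^2ps^2\le72\,\kappa^2|D|\qquad\text{if all }|k_j|\le\kappa.\tag{2.13}$$

If $|K|>2\rho$, both bounds follow from $\omega^2ps^2\le(p+|K|)^2\le3|D|$.

If $|K|\le2\rho$, then $ps^2\le8|D|$ and $\omega\le\max(3,1+|K|)$. This gives Eq. (2.12), and also Eq. (2.13) for $|K|\le2\kappa$.

The remaining case is $2\kappa<|K|\le2\rho$. Here $p=1$ and $\omega\le3|K|/2$. Since $|Q|\le\kappa\rho^2=\kappa(K^2-X)$, we have

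$$|Y|+\kappa|X|\ge|K|^3-\kappa K^2\ge\kappa K^2.$$

Thus $|D|\ge K^2/2$, and Eq. (2.13) follows.

### 2.4 Overcoming the obstacles in all orders: General perturbation

**Result 2.** *Let $\alpha_4\ne0$, and fix any $\kappa\ge1$. There is a constant $C_0$, depending only on $b,a_1,a_2,a_3$ and $\kappa$, such that*

$$|W_n|\le C_0^{\,n}\max|k_j|\qquad\text{whenever all }0<|\delta k_j|\le\kappa.\tag{2.14}$$

*If $A$ is supported in $|k|\le\kappa/|\delta|$ and $\|A\|<1/C_0$, then the series (2.5) converges with all its derivatives, uniformly in $x$ and in $t\ge0$. Its sum is an exact solution of Eq. (2.1).*

There is no condition on $\gamma$, and the NF is exactly Eq. (2.2). In the proof, $C$ denotes constants that depend neither on $n$ nor on the wave numbers.

*Bookkeeping.* Fix $k_1,\dots,k_n$. Introduce commuting symbols $e_j$ with $e_j^2=0$, and let $e_I=\prod_{j\in I}e_j$. The quantities $K,D,p,\dots$ are defined for each nonempty subset $I$. They act on $f=\sum f_Ie_I$ by multiplying the coefficients. The rules

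$$\partial_xe_I=iK_Ie_I,\qquad\partial_te_I=-(\rho_I^2+iQ_I)e_I$$

define two derivations, and $L=\partial_t-\partial_x^2-\partial_x^3$ acts as $D$. For $\eta>0$, put

$$v=\eta\sum_je_j,\qquad w=\sum_{I\neq\emptyset}\eta^{|I|}\,|I|!\;W_{|I|}(k_I)\,e_I.\tag{2.15}$$

By Eq. (2.7), $w$ solves Eq. (2.1) in this algebra. All sums, including exponential series, are finite.

*A potential for $w$.* Eq. (2.1) reads

$$Lw=\partial_x\left(bw^2+a_1w^3+3a_2ww_x\right)+cw_x^2.$$

Using $L(w^2)=2wLw-2w_x^2-3(w_x^2)_x$, one finds

$$L\left(w+\tfrac c2w^2\right)=H_x+c(c-3a_2)\,ww_x^2,$$

$$H=bw^2+3a_2ww_x-\tfrac32cw_x^2+\left(a_1+\tfrac23bc\right)w^3+3a_2cw^2w_x+\tfrac34a_1cw^4.$$

Define $q$, with linear part $v$, and $r$, with no linear part, by

$$Lq=H,\qquad Lr=c(c-3a_2)\,ww_x^2.\tag{2.16}$$

Neither has a term with $I=\emptyset$. As $L$ is invertible on terms with $|I|\ge2$, we get

$$w=q_x+h,\qquad h=r-\tfrac c2w^2.$$

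Consequently,

$$Lq=bq_x^2+3a_2q_xq_{xx}+F,\tag{2.17}$$

where $F$ is a linear combination of

$$q_xh,\quad h^2,\quad q_xh_x,\quad q_{xx}h,\quad hh_x,\quad w_x^2,\quad w^3,\quad w^2w_x,\quad w^4.\tag{2.18}$$

*Removal of the quadratic terms.* For a constant $\mu$, let $Z_\mu=(e^{\mu q}-1)/\mu$, with $Z_0=q$. The chain rule gives

$$LZ_\mu=e^{\mu q}\left(Lq-\mu q_x^2-3\mu q_xq_{xx}-\mu^2q_x^3\right).$$

Insert Eq. (2.17), and use $2e^{\mu q}q_xq_{xx}=(e^{\mu q}q_x^2)_x-\mu e^{\mu q}q_x^3$. The result is

$$LZ_\mu=\left[b-\mu+\tfrac32(a_2-\mu)\partial_x\right]\left(e^{\mu q}q_x^2\right)+e^{\mu q}\left[F+\tfrac12\mu(\mu-3a_2)q_x^3\right].\tag{2.19}$$

At total wave number $K$, the first bracket vanishes for

$$\mu=\mu(K)=\frac{2b+3ia_2K}{2+3iK},\qquad|\mu(K)|\le\max(|b|,|a_2|).\tag{2.20}$$

Eq. (2.19) holds for every $\mu$, so we may choose $\mu$ separately for each coefficient. Let $z_I$ be the coefficient of $e_I$ in $Z_{\mu(K_I)}$. Then

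$$D_Iz_I=\left\{e^{\mu q}\left[F+\tfrac12\mu(\mu-3a_2)q_x^3\right]\right\}_I,\qquad\mu=\mu(K_I).\tag{2.21}$$

*Estimates.* Let $I,J$ be disjoint and nonempty, and let quantities without a subscript refer to their union. Then

$$p_I\le p,\qquad s_I\le s,\qquad\omega\le\omega_I\omega_J,\qquad p_Ip_J\le ps.\tag{2.22}$$

The first three relations follow from the definitions. For the last, suppose that the largest $|k_j|$ belongs to $I$. Then $\sigma\ge\rho_J$, and hence $s\ge p_J$. For unions of two or three sets, Eq. (2.22) implies

$$p_Is_Ip_J\le ps^2,\qquad p_I^2p_J^2\le ps^2,\qquad p_Ip_Jp_{J'}\le ps^2,\qquad p_Ip_J^2p_{J'}^2\le p^2s^3.\tag{2.23}$$

Write $\|f\|=\sum|f_I|$. Division by $s$ will be applied only to expressions with no linear part. Set

$$E=\|\omega^2q\|+\|\omega h/(ps)\|,$$

and suppose that $E\le1$. Since $|K|\le\omega p$ and $s\le p\le1$, each of the norms

$$\|\omega q_x/p\|,\quad\|q_{xx}/p^2\|,\quad\|h/(ps)\|,\quad\|h_x/(ps)\|,\quad\|\omega w/p\|,\quad\|w_x/p^2\|$$

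is at most $E$.

The first relation in Eq. (2.23) handles the first five terms in Eq. (2.18). The second handles $w_x^2$, and the third handles the other terms, as well as $q_x^3$. Further factors do no harm, because $p$ and $s$ increase with the set. Therefore

$$\|F/(ps^2)\|+\|q_x^3/(ps^2)\|\le CE^2.$$

Expand the exponentials in Eq. (2.21) and in the definition of $z$, and bound $\mu$ by Eq. (2.20). With Eq. (2.13), this gives

$$\|\omega^2(z-v)\|\le CE^2,\qquad\|\omega^2(q-z)\|\le CE^2.$$

Eqs. (2.13), (2.16), (2.22) and (2.23) also give

$$\|\omega r/(ps)\|\le C\|ww_x^2/(p^2s^3)\|\le CE^3,\qquad\|\omega w^2/(ps)\|\le E^2.$$

For a single wave number, $\omega\le1+\kappa$. Altogether, with $C\ge1$,

$$E\le(1+\kappa)^2n\eta+CE^2\qquad\text{as long as }E\le1.\tag{2.24}$$

Now $E$ is continuous in $\eta$ and vanishes at $\eta=0$. By Eq. (2.24), it cannot reach $1/(2C)$ while $(1+\kappa)^2n\eta<1/(4C)$. Thus $E\le1$ at $\eta=\eta_0/n$, with $\eta_0>0$ independent of $n$. The coefficient of $e_1\cdots e_n$ in $\|\omega w/p\|\le1$ yields

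$$|W_n|\le\rho\,\frac{n^n}{n!\,\eta_0^n}\le\rho\left(\frac e{\eta_0}\right)^n.\tag{2.25}$$

Both sides scale in the same way, so this bound also holds in the original units. As $\rho\le\sqrt n\max|k_j|$, Eq. (2.14) follows.

The exponentials in Eq. (2.5) have modulus at most one, and derivatives introduce only powers of $n$. The series may therefore be differentiated and multiplied term by term. By Eq. (2.7), it solves Eq. (2.1). This completes the proof of Result 2.

Two consequences are worth noting. First, a large amplitude only delays convergence. Indeed, $\int e^{-k^2t}|dA|\to0$, so the series converges from some time on, and this time does not depend on $\varepsilon$.

Second, fix a compactly supported $A$ that has no atoms and obeys $\|A\|<1/C_0$. With $u$ given by Eq. (2.2),

$$\sup_{t\ge0,\;x}|w-u|\to0\qquad(\varepsilon\to0).\tag{2.26}$$

Indeed, when all other wave numbers are fixed, $X$ vanishes for at most one value of the last one. Hence, almost everywhere, no denominator in the recursion vanishes at $\varepsilon=0$, and $W_n\to W_n^0$. Eq. (2.14) and dominated convergence then give Eq. (2.26).

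On an exactly resonant triple, however, Eq. (2.9) gives

$$W_3-W_3^0\to\frac{iK\gamma}{6\alpha_4}\qquad(\varepsilon\to0).\tag{2.27}$$

Thus, for $\gamma\ne0$, the NIT is bounded uniformly in $\varepsilon$, but has no uniform expansion about the Hopf–Cole transformation. This is why the method of [3–5] does not find it.

### 2.5 Linearization of the KdV–Burgers equation

The bound on the wave numbers can be dropped for the family

$$\alpha_2=\alpha_3=a\,\alpha_4,\qquad\alpha_1=a^2\alpha_4.\tag{2.28}$$

Here $\gamma=\alpha_4(a-b)(2a-b)$. The case $a=0$, $b=1$ is the KdV–Burgers equation, $w_t=2ww_x+w_{xx}+\delta w_{xxx}$, whose obstacle does not vanish.

Let $\mathcal B$ be the Banach space of functions $v=\int e^{ikx}dA$, taken modulo constants, with the norm

$$\|v\|_{\mathcal B}=\int_{k\ne0}(1+|\delta k|)\,|dA(k)|.$$

**Result 3.** *Assume Eq. (2.28). There is an analytic map $\Phi(v)=v+O(v^2)$ on a ball about zero in $\mathcal B$, which commutes with translations and has an analytic inverse on a ball about zero. Both radii depend only on $a$ and $b$. For every $q_0$ in the latter ball,*

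$$w(t)=\partial_x\,\Phi\!\left(e^{t(\partial_x^2+\delta\partial_x^3)}\,\Phi^{-1}(q_0)\right)\tag{2.29}$$

*solves Eq. (2.1) for all $t>0$, with $w(0)=\partial_xq_0$.*

In this case $c=0$, $w=q_x$ and $F=a^2q_x^3$. Eq. (2.21) becomes

$$D_Iz_I=\tfrac12(\mu-a)(\mu-2a)\left\{e^{\mu q}q_x^3\right\}_I,\qquad\mu-a=\frac{2(b-a)}{2+3iK_I}.$$

The factor $\mu-a$ cancels the factor $1+|K|$ in Eq. (2.12). Put $E=\|\omega q\|$. Then $\|q_x^3/(ps^2)\|\le E^3$, and the previous argument gives

$$E\le\|\omega v\|+CE^2\qquad\text{as long as }E\le1.$$

Now take $v=\eta\sum e_j/(1+|k_j|)$, for which $\|\omega v\|\le2n\eta$. Denote the kernels of $q$ by $\Phi_n$, so that $\Phi_1=1$ and $W_n=iK\Phi_n$. Since $\omega\ge1+|K|$, the argument that led to Eq. (2.25) yields, in the original units,

$$(1+|\delta K|)\,|\Phi_n|\le C^n\prod_j(1+|\delta k_j|).\tag{2.30}$$

The series with these kernels defines $\Phi$. The inverse function theorem gives $\Phi^{-1}$, on a ball whose radius depends only on $C$. The linear flow does not increase the norm, so Eq. (2.29) is defined for all $t\ge0$, and it is continuous at $t=0$. For $t>0$, all moments of $e^{-k^2t}|dA|$ are finite. Since $|K|^l\le n^{l-1}\sum|k_j|^l$, the series may be differentiated term by term. This proves Result 3.

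For periodic KdV–Burgers solutions, smallness matters only for a finite time. A real, smooth, periodic solution of zero mean obeys $\frac d{dt}\int w^2dx=-2\int w_x^2dx$. Hence $\int w_x^2dx$, which controls the norm of $\partial_x^{-1}w$ in $\mathcal B$, is arbitrarily small at suitable times. From such a time on, the solution is given by Eq. (2.29), whatever its initial size.

### 2.6 All small periodic solutions: General perturbation

For $2\pi$-periodic solutions, an invertible NIT exists for all $\alpha_1,\alpha_2,\alpha_3$. Let $\langle f\rangle$ be the spatial average, and put

$$|f|_j=\sum_k(1+|k|)^j|\hat f_k|,\qquad\beta=a_1-a_2^2.$$

**Result 4.** *Let $0<|\delta|\le1$. There is an analytic, analytically invertible change of variables $w=\Psi(M,v)=M+v_x+\dots$, where $M$ is a number and $\langle v\rangle=0$. It commutes with translations, is defined for $|M|+|v|_4<r_0$, and covers a ball $|w|_3<r_1$. The radii do not depend on $\varepsilon$. For real solutions, it transforms Eq. (2.1) into*

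$$M_t=0,\qquad v_t=m_1v_x+m_2v_{xx}+\delta v_{xxx},\tag{2.31}$$

*where, with $m=\langle w\rangle$,*

$$m_1=2bm+3\delta a_1m^2+3\delta\beta\langle(w-m)^2\rangle,\qquad m_2=1+3\delta a_2m.\tag{2.32}$$

The map $\Psi$ is constructed in the Appendix. The coefficients $m_1$ and $m_2$ do not depend on $x$. Hence, in terms of $u=v_x/(1+bv)$, the NF contains symmetries only:

$$u_t=m_1S_1+m_2S_2+\delta S_3.$$

Its solution is

$$v(t)=\exp\left(\xi(t)\partial_x+\tau(t)\partial_x^2+\delta t\,\partial_x^3\right)v(0),\qquad\dot\tau=m_2,\quad\dot\xi=m_1,\tag{2.33}$$

with $\xi(0)=\tau(0)=0$. By translation invariance, $m_1$ and $m_2$ do not depend on $\xi$. The problem is thus reduced to one scalar equation for $\tau$ and a quadrature for $\xi$.

For small $r_0$, $m_2$ is a continuous function of $(t,\tau)$ with values in $[\frac12,\frac32]$. Hence $\tau$ exists for all $t\ge0$, and $\tau\ge t/2$. Then $v(t)$ stays in the ball and is smooth for $t>0$, and $\Psi(M,v(t))$ solves Eq. (2.1).

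Every solution that is continuous in time with values in $C^3$, and has $|w(0)|_3<r_1$, is obtained in this way. Its difference $d$ from the solution $w$ just constructed obeys

$$d_t=\delta d_{xxx}+(1+3\delta a_2w)d_{xx}+g_1d_x+g_0d,$$

with bounded $g_0,g_1$, and with $1+3\delta a_2w\ge\frac12$ for small $r_0$. Integration by parts gives $\frac d{dt}\langle d^2\rangle\le C\langle d^2\rangle$, so that $d=0$.

## 3. NF analysis of the perturbed heat diffusion equation

For $b=0$, Eq. (2.1) is the perturbed heat equation of [5], with a different normalization of $\alpha_1,\alpha_2,\alpha_3$. The NF is linear, $u=v_x$, and $\gamma=2\alpha_1$.

In [5], the first-order correction was found in closed form for two waves, provided that $k_1\ne-2k_2$ and $k_2\ne-2k_1$. The excluded cases are exactly those in which $(k_1,k_1,k_2)$ or $(k_1,k_2,k_2)$ is a resonant triple. A continuous spectrum led there to small denominators.

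For $\alpha_4\ne0$, Result 2 removes both difficulties for oscillatory waves, in all orders. The simplest example is $\alpha_2=\alpha_3=0$. Then $W_2=0$ and

$$W_3=\frac{\varepsilon\alpha_1K\Pi}{\left(1+\frac32i\delta K\right)X-3i\delta\Pi}.\tag{3.1}$$

The first term of the expansion in $\varepsilon$ is $\varepsilon\alpha_1K\Pi/X$, which is singular at resonance. The full expression takes there the finite value $i\alpha_1K/(3\alpha_4)$. The singularity is therefore produced by the expansion itself. For $\alpha_4=0$ and $\alpha_1\ne0$, Result 1 shows that it is genuine.

## 4. Concluding remarks

Suppose that the first-order obstacle does not vanish and that $\varepsilon$ is small. Results 1 and 2 show that a smooth, time-independent NIT, valid for all small waves in a given band that includes $|k|\le6$, exists if and only if $\alpha_4\ne0$. The explicit dependence introduced in [5] is thus necessary without dispersion. With dispersion, it can be replaced by a convergent series whose kernels follow from the algebraic recursion (2.7).

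The search for generators that resolve the obstacle in the Lie-group analysis was also proposed in [5]. Result 3 supplies nonlocal ones for the family (2.28). The groups $\exp(\tau\partial_x^{2j+1})$ preserve the norm in $\mathcal B$ and commute with the linear flow. Conjugation by $\Phi$ turns them into infinitely many commuting, exact symmetry groups on a neighborhood of zero.

The analysis has three limitations. It requires small amplitudes, or sufficiently late times. It does not cover zero-order solutions that are fronts, or pulses of nonzero total area. Finally, it treats Eq. (2.1) exactly, without adding derivatives of order four or higher, for which Eq. (2.11) would have to be re-examined.

**Appendix: Convergence in the periodic case**

We use the algebra of Section 2.4 in the original units, with nonzero integers $k_j$. The average $\langle\cdot\rangle$ retains the terms with $K=0$. The operator $\partial_x^{-1}$ discards them and divides the others by $iK$.

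*Homological equations.* Write $w=m+q_x$. Here $m$ contains only terms with $K=0$, and has the constant term $M$. The potential $q$ has the linear part $v$ and no term with $I=\emptyset$. Along Eq. (2.31), $\partial_t$ is the derivation

$$e_I\mapsto(im_1K_I-m_2\rho_I^2-i\delta Q_I)\,e_I.$$

Consequently,

$$L'\equiv\partial_t-m_1\partial_x-m_2\partial_x^2-\delta\partial_x^3=D+3\delta a_2\,mX,$$

where $X$ acts before the multiplication by $m$. Substitution shows that Eq. (2.1) holds if

$$L'm=\delta c\,\langle q_{xx}^2\rangle,\tag{A.1}$$

$$L'q=(b+3\delta a_1m)q_x^2+\delta\left[3a_2q_xq_{xx}+a_1q_x^3-3\beta\langle q_x^2\rangle q_x+c\,\partial_x^{-1}(q_{xx}^2)\right].\tag{A.2}$$

These equations determine $m$ and $q$ recursively. The denominators, $D+3\delta a_2MX$, have modulus at least $|D|/2$ for small complex $M$. The kernels are therefore analytic in $M$.

Define $z$ as before, with $\mu=\mu(\delta K_I)$. The computation that led to Eq. (2.19) now gives

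$$Dz=-3\delta a_2\,mXz+\delta R^*,\tag{A.3}$$

where $R^*_I$ is the coefficient of $e_I$, at this value of $\mu$, in

$$R_\mu=e^{\mu q}\left[3(a_1-a_2\mu)mq_x^2+\left(a_1+\tfrac12\mu(\mu-3a_2)\right)q_x^3-3\beta\langle q_x^2\rangle q_x+c\,\partial_x^{-1}(q_{xx}^2)\right].$$

We have used the fact that multiplication by $m$ does not change $K$.

*Weights.* Put

$$\ell=1+\rho+|K|,\qquad B=(1+\delta^2|Y|)^{1/2}\le\ell^{3/2},\qquad[f]_j=\|\ell^jf\|,$$

with $\ell=B=1$ on the empty set. In a product, the subscripts 1 and 2 will refer to the two factors. One has $\ell\le\ell_1+\ell_2$ and $\ell\le\ell_1\ell_2$, so each $[\cdot]_j$ is submultiplicative. Set

$$E=[q]_4+[Bz]_4+[m]_4,$$

and suppose that $E\le1$.

Let $|I|\ge2$ and $\theta=\min(1,|\delta|\ell)$. Since $\rho\ge\sigma\ge1$, Eq. (2.11) gives $\theta\le32|D|$. Together with $|\delta Y|\le|D|$, this yields $\theta B^2\le33|D|$. Hence

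$$\frac{|\delta|B}{|D|}\le\frac{33|\delta|}{\theta B}\le33.\tag{A.4}$$

Call $I$ *critical* if $|\delta|\ell>1$ and $|K|\ge\rho/2$. For such sets, $K\ne0$ and $\ell\le4|K|$. We have

$$\frac{|\delta|B}{|D|}\le\begin{cases}C|\delta|/B,&I\text{ critical},\\ C/\ell,&\text{otherwise}.\end{cases}\tag{A.5}$$

This follows from Eq. (A.4), except when $|K|<\rho/2$. In that case, one uses $|D|\ge3\rho^2/4\ge\ell^2/C$ and $B^2\le1+|D|$.

We shall also use the fact that nonzero integers $K$ and $K_2$, with $K=K_1+K_2$, obey

$$|K_1|\le2|KK_2|.\tag{A.6}$$

*The average.* For $K=0$, one has $|D|\ge\rho^2\ge\ell^2/4$. In the product $mXm$, also $|X_1|\le\rho^2$. Eq. (A.1) therefore gives

$$[m-M]_4\le C\left([q_{xx}^2]_2+[m]_4^2\right)\le CE^2.$$

*The first term in Eq. (A.3).* Let factor 1 be $z$ and factor 2 be $m$. We claim that

$$\frac{|\delta|B}{|D|}\,\ell^4|X_1|\le CB_1\ell_1^4\ell_2^4.$$

For $\ell_1\le\ell_2$, this follows from Eq. (A.4) and $|X_1|\le\ell_1^2$. For $\ell_1>\ell_2$, note that $K_2=0$ implies $X=X_1-\rho_2^2$ and $Y=Y_1+Y_2$. Thus $|\delta X_1/D|\le C\ell_2^2$ and $B\le B_1B_2\le B_1\ell_2^{3/2}$, while $\ell\le2\ell_1$. The claim follows, and this term contributes at most $CE^2$ to $[B(z-v)]_4$.

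*The second term in Eq. (A.3).* For $\ell_1\ge\ell_2$ and $K\ne0$, Eq. (A.6) gives

$$\ell^3K_1^2K_2^2/|K|\le16\,\ell_1^4\ell_2^3.$$

Hence $[\partial_x^{-1}(q_{xx}^2)]_3\le CE^2$, and so $[R^*]_3\le CE^2$. By Eq. (A.5), the noncritical sets contribute at most $CE^2$.

For the critical sets, let $R=R_{a_2}$ and $y=Z_{a_2}$. Since $|\mu(\delta K)-a_2|\le C/(1+|\delta K|)$, comparison of the power series in $\mu$ gives

$$[\delta K(R^*-R)]_3+[\delta K(z-y)]_4\le CE^2.\tag{A.7}$$

By Eqs. (A.5) and (A.7), and $\ell\le4|K|$, the critical sets contribute at most

$$CE^2+C|\delta|\sum_{I\ \rm critical}\ell_I^2\,|(R_{xx})_I|/B_I.$$

Differentiating twice, one finds

$$R_{xx}=f\,y_{xxx}+\tilde R,\qquad f=6\beta mq_x+3\beta\left(q_x^2-\langle q_x^2\rangle\right)+2c\,q_{xx}.$$

Here $\tilde R$ is $e^{a_2q}$ times a polynomial in $m$, $q_x$, $q_{xx}$, $\langle q_x^2\rangle$, $\langle q_{xx}^2\rangle$ and $\partial_x^{-1}(q_{xx}^2)$, which is at least quadratic in $q$. Thus $[\tilde R]_2\le CE^2$. Also, $[f]_2\le CE$. The choice of $m_1$ in Eq. (2.32) ensures that $\langle f\rangle=0$.

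By Eq. (A.7), replacing $y$ by $z$ costs at most $CE^2$. In the remaining product, let factor 1 be $z$ and factor 2 be $f$, so that $K$ and $K_2$ are nonzero. It suffices to show that

$$|\delta|\,\ell^2|K_1|^3/B\le4B_1\ell_1^4\ell_2^2.\tag{A.8}$$

This is clear for $\ell_1\le\ell_2$. For $\ell_1>\ell_2$, use the identity $Y-Y_1-Y_2=3KK_1K_2$. With Eq. (A.6), it yields

$$\delta^2K_1^2\le\delta^2\left(|Y|+|Y_1|+|Y_2|\right)\le(BB_1B_2)^2.$$

As $B_2\le\ell_2^{3/2}$ and $\ell\le2\ell_1$, Eq. (A.8) follows.

*Conclusion.* We have shown that $[B(z-v)]_4\le CE^2$. Moreover, $[q-z]_4\le CE^2$, and $B=1$ on the linear terms. Hence

$$E\le|M|+2[v]_4+CE^2\qquad\text{as long as }E\le1,$$

with $C$ independent of $\delta$, of $n$ and of the wave numbers.

Take $v=\eta\sum e_j/(1+2|k_j|)^4$, and increase $\eta$ and $|M|$ continuously from zero, as in Section 2.4. For $M$ in a fixed complex disc, the kernels of degree $n$ of both $q$ and $m$ are then bounded by

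$$C^n\,\ell^{-4}\prod_j(1+|k_j|)^4.$$

Therefore $\Psi=m+q_x$ is analytic from a fixed ball in the norm $|M|+|v|_4$ into the space with norm $|\cdot|_3$. Its derivative at zero, $(M,v)\mapsto M+v_x$, is an isomorphism, so the inverse function theorem applies, with radii independent of $\delta$.

Along the solutions (2.33), the series may be differentiated term by term for $t>0$, as in Section 2.5. Eqs. (A.1) and (A.2) then give Eq. (2.1). This completes the proof of Result 4.
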